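\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\nabla}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[A short proof of Schauder estimates up to a thin manifold]
{A short proof of the Schauder estimates for elliptic equations degenerating on lower dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cora, Fioravanti and Vita proved $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates, up to the set $\{y=0\}$ of codimension $n\ge2$, for weak solutions to
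\[
-\dive(|y|^aA\D u)=|y|^af+\dive(|y|^aF),\qquad a+n>0.
\]
We give a short, direct proof of both theorems, with the same assumptions and the same exponents. It uses no domain perforation, no regularization of the coefficients, no blow-up and no Liouville theorem. A solution of the frozen equation is split into its average over the spheres $\{|y|=r\}$ and a remainder. The average is a limit of polynomial solutions, and the remainder obeys a monotonicity formula obtained by completing a square. The usual perturbation argument then gives the estimates and the pointwise conormal condition together.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the H\"older and Schauder estimates of Cora, Fioravanti and Vita \cite{CFV} for the equation
\begin{equation}\label{PDE}
-\dive(|y|^aA(x,y)\D u)=|y|^af+\dive(|y|^aF)\qquad\text{in }B_1\subset\R^d.
\end{equation}
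Points are written as $z=(x,y)\in\R^{d-n}\times\R^n$ with $2\le n\le d$, and we always assume $a+n>0$. The weight is then locally integrable, and ellipticity can fail only on the subspace $\Sigma_0=\{y=0\}$. The space $H^{1,a}(B_1)$ is the completion of $C^\infty(\overline{B_1})$ in the norm $(\int_{B_1}|y|^a(u^2+|\D u|^2))^{1/2}$. A \emph{weak solution} is a function $u\in H^{1,a}(B_1)$ such that
\begin{equation}\label{weak}
\int_{B_1}|y|^a(A\D u+F)\cdot\D\phi=\int_{B_1}|y|^af\phi\qquad\text{for every }\phi\in C_c^\infty(B_1).
\end{equation}
The test functions need not vanish on $\Sigma_0$, so \eqref{weak} contains a weak conormal condition there.

\subsection*{Background and motivations}
The De Giorgi--Nash--Moser theory for weighted equations is due to Fabes, Kenig and Serapioni \cite{FKS}, and gives H\"older continuity with a small implicit exponent. When the weight is a power of the distance to a hyperplane, Schauder estimates were obtained by regularization and blow-up in \cite{STV}, and by Campanato's method in \cite{DJV}.

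For codimension $n\ge2$ the estimates were established in \cite{CFV}. That proof mollifies the coefficients and removes a thin tube around $\Sigma_0$, shaped according to $A$. It requires functional inequalities and $L^\infty$ bounds which are uniform in the width of the tube, a Liouville theorem outside a cylinder, and a blow-up analysis with three regimes. A second blow-up then removes the mollification. Perforation is also the method of the related works \cite{Fio,SV}, and we are not aware of any other proof of the theorems of \cite{CFV}.

The earlier argument closest to ours is that of Dong, Li and Yang \cite[Section 2]{DLY}, which arose in the insulated conductivity problem. It concerns a weight of degree two vanishing at a single point, that is, $n=d$ and $a=2$. They obtain $L^2$ decay from an eigenfunction expansion on the sphere, iterate it, and conclude with interior estimates. We follow the same order of steps, but the decay estimate has to be proved differently, because of the tangential variables $x$. Decay of a weighted $L^2$ excess, proved by blow-up, has also been used recently by Vita \cite{Vita} to treat ratios of solutions without any regularization.

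\subsection*{Main results and strategies}
The matrix $A$ is symmetric, and $A_3$ denotes its lower right $n\times n$ block. We assume that there are constants $0<\lambda\le\lambda_*\le\Lambda_*\le\Lambda$ with
\begin{equation}\label{ell}
\lambda\I\le A\le\Lambda\I\quad\text{in }B_1,\qquad
\lambda_*\I\le A_3\le\Lambda_*\I\quad\text{on }\Sigma_0\cap B_1.
\end{equation}
The threshold exponent of \cite{CFV} is
\[
\alpha_*=\frac{2-a-n+\sqrt{(2-a-n)^2+4\mu_*}}{2},\qquad
\mu_*=m\big((\lambda_*/\Lambda_*)^{|a|/2}\big),
\]
where, for $0<\kappa\le1$,
\[
m(\kappa)=\begin{cases}
\kappa\,(n-1)&\text{if }n\ge3,\\
\big(\frac4\pi\arctan\sqrt\kappa\,\big)^2&\text{if }n=2.
\end{cases}
\]
Thus $\alpha_*$ is the only positive root of $t(t+a+n-2)=\mu_*$. The next two statements are \cite[Theorems 1.1 and 1.2]{CFV}.

\begin{Theorem}[H\"older $C^{0,\alpha}$ estimate]\label{T0}
Let $a+n>0$, $p>(d+a_+)/2$, $q>d+a_+$ and
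\[
\alpha\in(0,1)\cap(0,\alpha_*)\cap(0,2-(d+a_+)/p]\cap(0,1-(d+a_+)/q].
\]
Fix a modulus of continuity $\omega$. Suppose that $A$ satisfies \eqref{ell} and $\|A\|_{C^{0,\omega}(B_1)}\le L$, and that $f\in L^{p,a}(B_1)$ and $F\in L^{q,a}(B_1)^d$. Then every weak solution $u$ to \eqref{PDE} belongs to $C^{0,\alpha}_{\rm loc}(B_1)$, and
\[
\|u\|_{C^{0,\alpha}(B_{1/2})}\le C\big(\|u\|_{L^{2,a}(B_1)}+\|f\|_{L^{p,a}(B_1)}+\|F\|_{L^{q,a}(B_1)}\big).
\]
For the given $\omega$, the constant $C$ depends only on $d,n,a,\lambda,\Lambda,p,q,L$ and $\alpha$.
\end{Theorem}

\begin{Theorem}[Schauder $C^{1,\alpha}$ estimate]\label{T1}
Let $a+n>0$, $p>d+a_+$, $\alpha_*>1$ and
\[
\alpha\in(0,1)\cap(0,\alpha_*-1)\cap(0,1-(d+a_+)/p].
\]
Suppose that $A$ satisfies \eqref{ell} and $\|A\|_{C^{0,\alpha}(B_1)}\le L$, and that $f\in L^{p,a}(B_1)$ and $F\in C^{0,\alpha}(B_1)^d$. Then every weak solution $u$ to \eqref{PDE} belongs to $C^{1,\alpha}_{\rm loc}(B_1)$,
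\begin{equation}\label{BC}
(A\D u+F)\cdot e_{y_i}=0\qquad\text{on }\Sigma_0\cap B_1,\quad i=1,\dots,n,
\end{equation}
and
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|u\|_{L^{2,a}(B_1)}+\|f\|_{L^{p,a}(B_1)}+\|F\|_{C^{0,\alpha}(B_1)}\big).
\]
The constant $C$ depends only on $d,n,a,\lambda,\Lambda,p,L$ and $\alpha$.
\end{Theorem}

We prove the two theorems together, working directly with the weak solution. If $A$ is frozen at a point of $\Sigma_0$, a linear change of variables leads to the model equation
\begin{equation}\label{model}
\dive(w\D v)=0,\qquad w(y)=|Sy|^a,
\end{equation}
where $S$ is an invertible $n\times n$ matrix. We call its weak solutions \emph{$w$-harmonic}. Let
\begin{equation}\label{mu1}
\mu_1(S)=\inf\Big\{\int_{\Sp}w|\D_\sigma g|^2\ \Big|\ g\in H^1(\Sp),\ \int_{\Sp}wg=0,\ \int_{\Sp}wg^2=1\Big\}.
\end{equation}
The only property of \eqref{model} that we need is the following.

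\begin{Theorem}[Decay]\label{Tdecay}
Let $k\in\{0,1\}$, and let $\gamma>0$ satisfy $\gamma(\gamma+a+n-2)\le\mu_1(S)$. If $v$ is $w$-harmonic in $B_1$, there is a polynomial $\ell=\ell(x)$ of degree at most $k$ such that
\[
\int_{B_\rho}w|v-\ell|^2\le\rho^{\,d+a+2\min\{\gamma,k+1\}}\int_{B_1}wv^2\qquad\text{for every }\rho\in(0,1].
\]
\end{Theorem}

To prove it, we write $v=\bar v+(v-\bar v)$, where $\bar v$ is the weighted average of $v$ over the spheres $\{|y|=r\}$ at fixed $x$. Both terms are $w$-harmonic. The second one satisfies a Hardy--Poincar\'e inequality with weight $\rho^2-|z|^2$ and constant exactly $\gamma$. This inequality holds on each slice $\{x=\text{const}\}$, so the tangential variables play no role, and it gives the rate $\rho^\gamma$. The first term is axially symmetric, and the operator maps axially symmetric polynomials to polynomials. Hence $\bar v$ can be treated like an ordinary harmonic function, which gives the rate $\rho^{k+1}$. The fact that $\ell$ does not depend on $y$ is the source of \eqref{BC}.

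The individual devices are classical; our contribution is the way they are combined in Theorem \ref{Tdecay}. Deriving monotonicity from an angular Poincar\'e inequality is the idea of Piccinini and Spagnolo \cite{PS}. The weight $\rho^2-|z|^2$ is familiar from frequency functions \cite{Kuk}. The polynomial argument is the usual one for harmonic functions \cite[Chapter 5]{ABR}, and the iteration is that of Campanato \cite{Cam} and Caffarelli \cite{Caf}. The role of $\mu_1$ in this problem and the bound $\mu_1\ge\mu_*$ come from \cite[Lemma 5.2]{CFV}. Axially symmetric solutions for $S=\I$ were studied in \cite[Section 2]{CFV2}, by averaging the test functions and then applying \cite{STV,CFV}.

The only regularity theory that we quote is the textbook interior theory of uniformly elliptic equations, see Lemma \ref{Linterior}. The results of \cite{CFV} on perforated domains, \cite[Theorems 1.3 and 1.4]{CFV}, have an interest of their own; they are neither used nor reproved here.

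\subsection*{Structure of the paper}
Section \ref{sec2} contains a Sobolev inequality, the bound on $\mu_1$ and the statement of the interior estimates. Theorem \ref{Tdecay} is proved in Section \ref{sec3}, and Theorems \ref{T0} and \ref{T1} in Section \ref{sec4}.

\subsection*{Notation}
We use the following conventions.
\begin{itemize}
\item[$\cdot$] $N=a+n$, $D=a+d$ and $a_+=\max\{a,0\}$, so that $0<N\le D\le d+a_+$.
\item[$\cdot$] $L^{p,a}=L^p(|y|^adz)$, and $H^{1,a}_0(B_r)$ is the closure of $C_c^\infty(B_r)$ in $H^{1,a}(B_r)$.
\item[$\cdot$] $\|A\|_{C^{0,\omega}}=\sup|A|+\sup_{z\ne z'}|A(z)-A(z')|/\omega(|z-z'|)$.
\item[$\cdot$] $\cP_j$ is the space of polynomials in $x$ and $|y|^2$ of degree at most $j$ in $z$. In particular, $\cP_0$ consists of the constants and $\cP_1$ of the affine functions of $x$. If $n=d$, the variable $x$ is absent.
\item[$\cdot$] Given $w$ as in \eqref{model}, we use the scale invariant norm
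\[
\|v\|_{B_r}=\Big(r^{-D}\int_{B_r}w|v|^2\Big)^{1/2}=\|v(r\,\cdot)\|_{B_1}.
\]
\end{itemize}

\section{Functional setting}\label{sec2}

The weights $w$ and $|y|^a$ are comparable, so they define the same spaces. Since they are locally integrable, dilation, mollification and dominated convergence show that Lipschitz functions belong to $H^{1,a}(B_r)$, and to $H^{1,a}_0(B_r)$ if they vanish on $\partial B_r$. Polynomials are dense in $C^1(\overline{B_r})$, hence in $H^{1,a}(B_r)$.

\subsection{A Sobolev inequality}
A subcritical inequality is enough for our purposes. It follows from Sobolev's integral representation over a cone, if the cone is chosen to point away from $\Sigma_0$.

\begin{Lemma}[Sobolev inequality]\label{Lsob}
Let $p>(d+a_+)/2$, and let $p'$ be the conjugate exponent. There is $C=C(d,n,a,p)$ such that
\[
\|\phi\|_{L^{2,a}(B_1)}+\|\phi\|_{L^{p',a}(B_1)}\le C\|\D\phi\|_{L^{2,a}(B_1)}\qquad\text{for every }\phi\in H^{1,a}_0(B_1).
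\]
\end{Lemma}

\begin{proof}
It suffices to bound the $L^{s,a}$ norm of $\phi\in C^1_c(B_1)$, where $s=\max\{2,p'\}$. Define $t\ge1$ by $1/t=1/2+1/s$. Since $d+a_+\ge2$,
\begin{equation}\label{texp}
1-\frac1t=\max\Big\{0,\frac1p-\frac12\Big\}<\frac1{d+a_+}.
\end{equation}
Let $z\notin\Sigma_0$, and let $\xi\in\R^d$ be a unit vector with $\xi\cdot(0,y)\ge|y|/2$. The points $z'=(x',y')=z+\tau\xi$, $\tau>0$, satisfy $|y'|\ge\tau/2$. Averaging $|\phi(z)|\le\int_0^\infty|\D\phi(z+\tau\xi)|\,d\tau$ over these $\xi$, we get
\[
|\phi(z)|\le C\int_{\{z'\,:\,|z-z'|\le2|y'|\}}|z-z'|^{1-d}\,|\D\phi(z')|\,dz'.
\]
For $0<|y'|\le1$, scaling and \eqref{texp} give
\[
\Big(\int_{\{z\,:\,|z-z'|\le2|y'|\}}|z-z'|^{(1-d)t}|y|^a\,dz\Big)^{1/t}=C|y'|^{\,a+1-D(1-1/t)}\le C|y'|^a.
\]
The integral is finite because $(d-1)t<d$ by \eqref{texp}, $a+n>0$, and $z'\notin\Sigma_0$. Minkowski's integral inequality now yields $\|\phi\|_{L^{t,a}}\le C\|\D\phi\|_{L^{1,a}}$. We apply this to $|\phi|^{1+s/2}=|\phi|^{s/t}$ and use the Cauchy--Schwarz inequality to obtain $\|\phi\|_{L^{s,a}}^{1+s/2}\le C\|\phi\|_{L^{s,a}}^{s/2}\|\D\phi\|_{L^{2,a}}$.
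\end{proof}

In particular, \eqref{weak} holds for all $\phi\in H^{1,a}_0(B_1)$. Also, by the Riesz representation theorem, for each $u\in H^{1,a}(B_r)$ there is a $w$-harmonic $v$ with $u-v\in H^{1,a}_0(B_r)$.

\subsection{The first angular eigenvalue}

\begin{Lemma}[Spectral gap]\label{Lgap}
Let $0<\beta<\alpha_*$. There is $\gamma>\beta$, depending only on $n,a,\lambda,\Lambda$ and $\beta$, such that $\gamma(\gamma+N-2)\le\mu_1(S)$ whenever $\lambda_*\I\le SS^\top\le\Lambda_*\I$.
\end{Lemma}

Step 1 below is known from \cite{PS,CFV}, and shows that $\gamma=\alpha_*$ satisfies the inequality. Step 2 serves only to keep $\lambda_*/\Lambda_*$ out of the final constants.

\begin{proof}
Let $\kappa(S)=\min_{\Sp}w/\max_{\Sp}w$. If $\kappa=1$, then $\mu_1=n-1=m(1)$.

\smallskip\noindent\emph{Step 1. If $\kappa<1$, then $\mu_1>m(\kappa)$.}
In this case $\min w<w<\max w$ a.e. on $\Sp$. Let $g$ be a minimizer in \eqref{mu1}, and let $c$ be its unweighted mean. The Poincar\'e inequality on $\Sp$ gives
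\[
\int_{\Sp}wg^2\le\int_{\Sp}w(g-c)^2\le\frac{\max w}{n-1}\int_{\Sp}|\D_\sigma g|^2<\frac1{\kappa(n-1)}\int_{\Sp}w|\D_\sigma g|^2,
\]
which settles the case $n\ge3$.

If $n=2$, multiply $w$ by a constant so that its range is $[\kappa^{1/2},\kappa^{-1/2}]$. The function $g$ solves $-(wg')'=\mu_1wg$ and changes sign. Its zeros are simple, two of them bound an arc of length at most $\pi$, and this arc contains a critical point. Up to an isometry of the circle and a change of sign, there is therefore $l\le\pi/2$ with $g(0)=g'(l)=0$ and $g'>0$ on $[0,l)$. On this interval $t=\sqrt{\mu_1}\,g/(wg')$ runs from $0$ to $\infty$. By strict convexity in $w$,
\[
\frac{t'}{\sqrt{\mu_1}}=\frac1w+wt^2<M(t):=\frac{\max\{1+\kappa t^2,\ \kappa+t^2\}}{\sqrt\kappa}\qquad\text{a.e.}
\]
Hence $\frac\pi2\sqrt{\mu_1}>\int_0^\infty dt/M(t)=2\arctan\sqrt\kappa$.

\smallskip\noindent\emph{Step 2. Choice of $\gamma$.}
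Set $b=\beta(\beta+N-2)$, so that $b<\mu_*\le n-1$. The matrices $S$ with $\lambda\I\le SS^\top\le\Lambda\I$ and $m(\kappa(S))\ge b$ form a compact set. It contains those in the statement, for which $\kappa(S)\ge(\lambda_*/\Lambda_*)^{|a|/2}$. On this set $\mu_1$ is continuous and larger than $b$, whether $\kappa<1$ or $\kappa=1$. So its minimum is larger than $b$, and any $\gamma>\beta$ close enough to $\beta$ will do.
\end{proof}

\subsection{Estimates away from the thin manifold}
We use the following classical result; see \cite[Chapter 5]{GM} and \cite[Chapter 3]{HL}. The term $g$ can be absorbed in $G$ by means of the Newtonian potential.

\begin{Lemma}[Interior estimates]\label{Linterior}
Let $k\in\{0,1\}$, $\alpha\in(0,1)$ and $k+\alpha\le2-d/p$. Let $U\in H^1(B_{1/2})$ solve $-\dive(\mathcal A\D U)=g+\dive G$ in $B_{1/2}$, with $\mathcal A$ bounded and uniformly elliptic. If $k=0$, let $\mathcal A$ be uniformly continuous and $X=L^q(B_{1/2})$, where $\alpha\le1-d/q$. If $k=1$, let $\mathcal A\in C^{0,\alpha}(B_{1/2})$ and $X=C^{0,\alpha}(B_{1/2})$. Then
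\[
\|U\|_{C^{k,\alpha}(B_{1/4})}\le C\big(\|U\|_{L^2(B_{1/2})}+\|g\|_{L^p(B_{1/2})}+\|G\|_X\big).
\]
The constant depends only on $d$, the exponents, the ellipticity constants, and the modulus of continuity $(k=0)$ or the $C^{0,\alpha}$ norm $(k=1)$ of $\mathcal A$.
\end{Lemma}

\section{Decay for the model equation}\label{sec3}

In this section we prove Theorem \ref{Tdecay}, and $k$ and $\gamma$ are as in its statement. We write $y=r\sigma$ with $\sigma\in\Sp$, so that
\[
w\,dz=r^{N-1}w(\sigma)\,dx\,dr\,d\sigma,\qquad|\D v|^2=|\D_xv|^2+v_r^2+r^{-2}|\D_\sigma v|^2.
\]
For $0<\rho\le1$ set
\[
\eta_\rho(z)=\tfrac12(\rho^2-|z|^2).
\]
If $v$ is $w$-harmonic in $B_1$ and $\phi\in H^{1,a}(B_1)$, testing the equation with $(\eta_\rho)_+\phi$ gives
\begin{equation}\label{green}
\int_{B_\rho}w\,\eta_\rho\,\D v\cdot\D\phi=\int_{B_\rho}w\,\phi\;z\cdot\D v.
\end{equation}

\subsection{Spherical averages}
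For $v\in C^\infty(\overline{B_1})$ define the Lipschitz function
\[
\bar v(x,y)=\Big(\int_{\Sp}w\Big)^{-1}\int_{\Sp}w(\sigma)\,v(x,|y|\sigma)\,d\sigma.
\]
Averaging commutes with $\D_x$ and $\partial_r$, and $\D_\sigma\bar v=0$. Hence, for smooth $v$ and $\phi$,
\begin{equation}\label{proj}
\int_{B_\rho}w\,\D\bar v\cdot\D\phi=\int_{B_\rho}w\,\D\bar v\cdot\D\bar\phi=\int_{B_\rho}w\,\D v\cdot\D\bar\phi,
\end{equation}
and the same identities hold without the gradients. Therefore $v\mapsto\bar v$ extends to a bounded projection on $H^{1,a}(B_1)$, which is orthogonal for each norm $\|\cdot\|_{B_\rho}$. It has two further properties.
\begin{itemize}
\item[$i)$] If $v$ is $w$-harmonic, so are $\bar v$ and $v-\bar v$. This follows from \eqref{proj}, since $\bar\phi\in H_0^{1,a}(B_1)$ for $\phi\in C_c^\infty(B_1)$.
\item[$ii)$] If $v$ is a polynomial of degree at most $j$, then $\bar v\in\cP_j$. Indeed $w$ is even, so the monomials of odd degree in $y$ have zero average.
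\end{itemize}

\subsection{Solutions with zero average}

\begin{Lemma}[Monotonicity]\label{Lmono}
Let $\psi$ be $w$-harmonic in $B_1$ with $\bar\psi=0$. Then $\rho^{-\gamma}\|\psi\|_{B_\rho}$ is nondecreasing on $(0,1]$.
\end{Lemma}

\begin{proof}
We first show that every $\psi\in H^{1,a}(B_1)$ with $\bar\psi=0$ satisfies
\begin{equation}\label{hardy}
\gamma\int_{B_\rho}w\,\psi^2\le\int_{B_\rho}w\,\eta_\rho|\D\psi|^2.
\end{equation}
By density we may take $\psi=P-\bar P$ with $P$ a polynomial, so that $\psi=O(r)$ as $r\to0$. Fix $\sigma$ and $|x|<\rho$, and let $R=(\rho^2-|x|^2)^{1/2}$, so that $\eta_\rho=(R^2-r^2)/2$. Expanding the square and integrating the term $-\gamma\eta_\rho r^{N-2}(\psi^2)_r$ by parts, we find
\begin{align*}
0&\le\int_0^R\eta_\rho\Big(\psi_r-\frac{\gamma\psi}r\Big)^2r^{N-1}dr\\
&=\int_0^R\eta_\rho\Big(\psi_r^2+\gamma(\gamma+N-2)\frac{\psi^2}{r^2}\Big)r^{N-1}dr-\gamma\int_0^R\psi^2\,r^{N-1}dr.
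\end{align*}
There are no boundary terms, because $\eta_\rho=0$ at $r=R$ and $r^{N-2}\psi^2=O(r^N)$. Since $\bar\psi=0$, the definition of $\mu_1$ gives $\gamma(\gamma+N-2)\int_{\Sp}w\psi^2\le\int_{\Sp}w|\D_\sigma\psi|^2$ for all $x$ and $r$. Integration against $w(\sigma)\,d\sigma\,dx$ proves \eqref{hardy}.

Now let $H(\rho)=\|\psi\|_{B_\rho}^2=\int_{B_1}w\,\psi(\rho z)^2\,dz$. For smooth $\psi$,
\[
\rho H'(\rho)=2\rho^{-D}\int_{B_\rho}w\,\psi\;z\cdot\D\psi.
\]
Under convergence in $H^{1,a}(B_1)$, both $H$ and the right hand side converge locally uniformly on $(0,1]$. So the formula holds for every $\psi\in H^{1,a}(B_1)$. For $\psi$ as in the statement, \eqref{green} and \eqref{hardy} give $\rho H'\ge2\gamma H$.
\end{proof}

\subsection{Axially symmetric solutions}

\begin{Lemma}[Polynomial approximation]\label{Lsym}
Let $h$ be $w$-harmonic in $B_1$ with $\bar h=h$, and let $\ell$ be its orthogonal projection onto $\cP_k$ in $L^2(B_1,w\,dz)$. Then $\|h-\ell\|_{B_\rho}\le\rho^{k+1}\|h\|_{B_1}$ for every $\rho\in(0,1]$.
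\end{Lemma}

\begin{proof}
The operator $\cL=\Delta_x+\partial_r^2+\frac{N-1}r\partial_r$ maps $\cP_{j+2}$ into $\cP_j$ and lowers the homogeneity by two. For $P\in\cP_j$ we have $r^{N-1}P_r=O(r^N)$, so integration by parts in $x$ and $r$ gives
\begin{equation}\label{ibp}
\int_{B_1}w\,\D P\cdot\D\phi=-\int_{B_1}w\,\phi\,\cL P\qquad\text{for every }\phi\in H^{1,a}_0(B_1).
\end{equation}

\smallskip\noindent\emph{Step 1. Polynomial solutions.}
Suppose that $h\in\cP_j$ and $\cL h=0$. Its homogeneous components $h_i$ satisfy $\cL h_i=0$, so they are $w$-harmonic, and $z\cdot\D h_i=ih_i$. The left hand side of \eqref{green} is symmetric in $v$ and $\phi$. Hence $(i-i')\int_{B_1}w\,h_ih_{i'}=0$; that is, homogeneous solutions of different degrees are orthogonal. The space $\cP_k$ is spanned by homogeneous solutions of degree at most $k$. Therefore $\ell=\sum_{i\le k}h_i$, and
\[
\|h-\ell\|_{B_\rho}^2=\sum_{i>k}\rho^{2i}\|h_i\|_{B_1}^2\le\rho^{2k+2}\|h\|_{B_1}^2.
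\]

\smallskip\noindent\emph{Step 2. Density.}
The linear map $Q\mapsto\cL(\eta_1Q)$ from $\cP_j$ to itself is injective, as one sees by taking $P=\phi=\eta_1Q$ in \eqref{ibp}. Hence it is onto.

Let $h$ be as in the statement, and let $\varepsilon>0$. Approximating $h$ by polynomials and averaging, we find $j$ and $P\in\cP_j$ with $\|P-h\|_{H^{1,a}(B_1)}\le\varepsilon$. Choose $Q\in\cP_j$ with $\cL(\eta_1Q)=\cL P$, and put $\phi=\eta_1Q\in H^{1,a}_0(B_1)$. By \eqref{ibp} and the equation for $h$,
\[
\int_{B_1}w|\D\phi|^2=\int_{B_1}w\,\D P\cdot\D\phi=\int_{B_1}w\,\D(P-h)\cdot\D\phi.
\]
Lemma \ref{Lsob} now gives $\|\phi\|_{B_1}\le C\varepsilon$. Thus Step 1 applies to $P-\phi$, and $\|(P-\phi)-h\|_{B_1}\le C\varepsilon$. Both sides of the claimed inequality are continuous in $h\in L^2(B_1,w\,dz)$, so we conclude by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdecay}]
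Apply Lemma \ref{Lmono} to $v-\bar v$ and Lemma \ref{Lsym} to $\bar v$. By orthogonality,
\begin{align*}
\|v-\ell\|_{B_\rho}^2&=\|v-\bar v\|_{B_\rho}^2+\|\bar v-\ell\|_{B_\rho}^2\\
&\le\rho^{2\gamma}\|v-\bar v\|_{B_1}^2+\rho^{2k+2}\|\bar v\|_{B_1}^2\le\rho^{2\min\{\gamma,k+1\}}\|v\|_{B_1}^2.\qedhere
\end{align*}
\end{proof}

\section{Pointwise estimates and proofs of the main results}\label{sec4}

We set $k=0$ under the assumptions of Theorem \ref{T0}, $k=1$ under those of Theorem \ref{T1}, and $\beta=k+\alpha$. These assumptions imply
\begin{equation}\label{exps}
\beta<\alpha_*,\qquad\beta\le2-\frac{d+a_+}p,\qquad\text{and, if }k=0,\quad\beta\le1-\frac{d+a_+}q.
\end{equation}
We take $\gamma$ from Lemma \ref{Lgap} and put $\gamma_k=\min\{\gamma,k+1\}>\beta$. From now on, constants depend only on the quantities listed in the corresponding theorem.

\subsection{Comparison with the model equation}
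Let $w=|Sy|^a$ with $\lambda_*\I\le SS^\top\le\Lambda_*\I$. We consider the equation
\begin{equation}\label{wPDE}
-\dive(wA\D u)=wf+\dive(wF),
\end{equation}
and measure its data at scale $r$ by
\[
E(r)=r^{2-D/p}\|f\|_{L^{p,a}(B_r)}+r\|F\|_{B_r}.
\]

\begin{Lemma}[One step improvement]\label{Lstep}
Let $u$ be a weak solution to \eqref{wPDE} in $B_r$, where $A$ is symmetric and $|A-\I|\le\delta\le1/2$. Then there is $\ell\in\cP_k$ such that, for every $\theta\in(0,1/2]$,
\[
\|u-\ell\|_{B_{\theta r}}\le C_0\theta^{\gamma_k}\|u\|_{B_r}+C_0\theta^{-D/2}\big(\delta\|u\|_{B_r}+E(r)\big).
\]
The constant $C_0$ does not depend on $r$, $\theta$ or $\delta$.
\end{Lemma}

\begin{proof}
By scaling we may take $r=1$; write $E=E(1)$. Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. We test \eqref{wPDE} with $\chi^2u$, and use the identity
\[
A\D u\cdot\D(\chi^2u)=A\D(\chi u)\cdot\D(\chi u)-u^2A\D\chi\cdot\D\chi.
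\]
With Lemma \ref{Lsob} for the term containing $f$, this gives
\[
\|\D(\chi u)\|_{B_1}^2\le C\|u\|_{B_1}^2+CE\big(\|\D(\chi u)\|_{B_1}+\|u\|_{B_1}\big),
\]
and so $\|\D u\|_{B_{1/2}}\le C(\|u\|_{B_1}+E)$.

Let $v$ be $w$-harmonic in $B_{1/2}$ with $\phi=u-v\in H^{1,a}_0(B_{1/2})$. Then
\[
\int_{B_{1/2}}w|\D\phi|^2=\int_{B_{1/2}}w\,\D u\cdot\D\phi=\int_{B_{1/2}}w\Big(f\phi-\big(F+(A-\I)\D u\big)\cdot\D\phi\Big).
\]
By Lemma \ref{Lsob} again,
\[
\|\phi\|_{B_{1/2}}\le C\|\D\phi\|_{B_{1/2}}\le C\big(\delta\|u\|_{B_1}+E\big).
\]
Theorem \ref{Tdecay}, applied to $v$ in $B_{1/2}$, provides $\ell\in\cP_k$ with
\[
\|u-\ell\|_{B_\theta}\le\|v-\ell\|_{B_\theta}+\|\phi\|_{B_\theta}\le(2\theta)^{\gamma_k}\|v\|_{B_{1/2}}+(2\theta)^{-D/2}\|\phi\|_{B_{1/2}}.
\]
Since $\|v\|_{B_{1/2}}\le C\|u\|_{B_1}+\|\phi\|_{B_{1/2}}$, the lemma follows.
\end{proof}

\subsection{Expansion at the points of the thin manifold}
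Let $u$ be a weak solution to \eqref{PDE}. By linearity, we assume that the three norms on the right hand side of the desired estimate have sum at most $1$. We will use that, by scaling and the equivalence of norms in finite dimension,
\begin{equation}\label{equiv}
C^{-1}\|\ell\|_{B_r}\le|\ell(0)|+r|\D\ell|\le C\|\ell\|_{B_r}\qquad\text{for every affine }\ell\text{ and }r>0.
\end{equation}

\begin{Proposition}[Pointwise estimate]\label{Ppoint}
For every $z_0\in\Sigma_0\cap B_{1/2}$ there is a polynomial $\ell_{z_0}$ in $z$, of degree at most $k$ and with coefficients bounded by $C$, such that
\begin{equation}\label{point}
\int_{B_r(z_0)\cap B_1}|y|^a|u-\ell_{z_0}|^2\le Cr^{D+2\beta}\qquad\text{for every }r>0.
\end{equation}
If $k=1$, then moreover
\begin{equation}\label{flux}
A(z_0)\D\ell_{z_0}+F(z_0)\in\Sigma_0.
\end{equation}
\end{Proposition}

\begin{proof}
Fix $\theta\in(0,1/2]$ with $C_0\theta^{\gamma_k}\le\theta^\beta/2$. The constant $\delta\in(0,1/2]$ will be chosen in Step 2.

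\smallskip\noindent\emph{Step 1. Normalization.}
If $k=1$, we may assume that $F(z_0)=0$. Indeed, with $b=A(z_0)^{-1}F(z_0)$, we can replace $u$ by $u+b\cdot z$ and $F$ by $F-Ab$. This leaves $A\D u+F$ unchanged, and the norms stay bounded by $C$.

Let $O$ be an orthogonal matrix mapping $\Sigma_0$ onto $A(z_0)^{-1/2}\Sigma_0$, and set $T=A(z_0)^{1/2}O$. Then
\[
TT^\top=A(z_0),\qquad T\Sigma_0=\Sigma_0.
\]
So the last $n$ rows of $T$ have the form $(0\ \,S)$, with $SS^\top=A_3(z_0)$. For small $s>0$ the map $\Phi(z)=z_0+sTz$ sends $B_1$ into $B_1$. Given $K>0$, the function $\tilde u=K^{-1}u\circ\Phi$ solves \eqref{wPDE} in $B_1$ with $w=|Sy|^a$ and
\[
\tilde A=T^{-1}(A\circ\Phi)T^{-\top},\qquad\tilde f=K^{-1}s^2f\circ\Phi,\qquad\tilde F=K^{-1}sT^{-1}F\circ\Phi.
\]
Since $\tilde A(0)=\I$, we can fix $s$ so small that $|\tilde A(z)-\I|\le\delta|z|^{k\alpha}$ in $B_1$. Next, $r\|\tilde F\|_{B_r}$ is at most $C(s)K^{-1}r^{1-D/q}$ if $k=0$, by H\"older's inequality, and at most $CK^{-1}r^{1+\alpha}$ if $k=1$, because $\tilde F(0)=0$. In view of \eqref{exps}, we can fix $K$ so large that
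\begin{equation}\label{small}
\|\tilde u\|_{B_1}\le1,\qquad\tilde E(r)\le\delta r^\beta\quad\text{for }0<r\le1,
\end{equation}
where $\tilde E$ is formed with $\tilde f$ and $\tilde F$. The choices of $s$ and $K$ do not depend on $z_0$.

\smallskip\noindent\emph{Step 2. Iteration.}
Let $r_j=\theta^j$. Starting from $\ell_0=0$, we construct $\ell_j\in\cP_k$ with
\begin{equation}\label{ind}
\|\tilde u-\ell_j\|_{B_{r_j}}\le r_j^\beta.
\end{equation}
Suppose that $\ell_0,\dots,\ell_j$ have been found. The triangle inequality in $B_{r_{i+1}}$ and \eqref{equiv} give
\begin{equation}\label{cauchy}
|(\ell_{i+1}-\ell_i)(0)|+r_i|\D(\ell_{i+1}-\ell_i)|\le C_1r_i^\beta\qquad\text{for }i<j.
\end{equation}
Hence $|\D\ell_j|\le C_1/(1-\theta^\alpha)$ if $k=1$, while $\D\ell_j=0$ if $k=0$. In both cases
\[
r_j\|(\tilde A-\I)\D\ell_j\|_{B_{r_j}}\le C_2\delta r_j^\beta,
\]
where $C_1$ and $C_2$ do not depend on $j$ or $\delta$. Since $\ell_j$ is $w$-harmonic, $\tilde u-\ell_j$ solves the same equation as $\tilde u$, with $\tilde F+(\tilde A-\I)\D\ell_j$ in place of $\tilde F$. By Lemma \ref{Lstep} in $B_{r_j}$ and \eqref{small}, there is $\ell_{j+1}\in\cP_k$ with
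\[
\|\tilde u-\ell_{j+1}\|_{B_{r_{j+1}}}\le\Big(\frac{\theta^\beta}2+C_0\theta^{-D/2}(2+C_2)\,\delta\Big)r_j^\beta.
\]
We choose $\delta$ so that the bracket is at most $\theta^\beta$. This closes the induction.

\smallskip\noindent\emph{Step 3. Conclusion.}
By \eqref{cauchy} and \eqref{equiv}, the $\ell_j$ converge to some $\ell\in\cP_k$, and $\|\ell-\ell_j\|_{B_{r_j}}\le Cr_j^\beta$. In particular, the coefficients of $\ell$ are bounded by $C$. Together with \eqref{ind}, this gives $\|\tilde u-\ell\|_{B_r}\le Cr^\beta$ for all $r\le1$.

Set $\ell_{z_0}=K\ell\circ\Phi^{-1}$. Then \eqref{point} holds for $r\le s\sqrt\lambda$ by a change of variables. It holds for larger $r$ because its left hand side is bounded by $C$. Finally, $\D\ell\in\Sigma_0$, since $\ell$ does not depend on $y$. Therefore $A(z_0)\D\ell_{z_0}=Ks^{-1}T\D\ell\in\Sigma_0$, which is \eqref{flux}.
\end{proof}

\subsection{Proof of Theorems \ref{T0} and \ref{T1}}
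We write $\D^0u=u$ and $\D^1u=\D u$. Note that $\D^k\ell_{z_0}$ is constant.

\begin{proof}
\emph{Step 1. Estimates along $\Sigma_0$.}
Let $z_0,z_0'\in\Sigma_0\cap B_{1/2}$ and $r=|z_0-z_0'|>0$. Then $B_{r/2}(z_0)\subset B_1\cap B_{2r}(z_0')$, so \eqref{point} gives $\int_{B_{r/2}(z_0)}|y|^a|\ell_{z_0}-\ell_{z_0'}|^2\le Cr^{D+2\beta}$. By \eqref{equiv}, translated to $z_0$,
\begin{equation}\label{along}
|\D^k\ell_{z_0}-\D^k\ell_{z_0'}|\le C|z_0-z_0'|^\alpha.
\end{equation}

\smallskip\noindent\emph{Step 2. Estimates away from $\Sigma_0$.}
Fix $z=(x,y)\in B_{1/2}\setminus\Sigma_0$, and put $z_0=(x,0)$, $t=|y|$ and $e=(0,y/t)$. The function $u-\ell_{z_0}$ solves \eqref{PDE} with $F$ replaced by
\[
G=\begin{cases}
F&\text{if }k=0,\\
F-F(z_0)+(A-A(z_0))\D\ell_{z_0}&\text{if }k=1.
\end{cases}
\]
For $k=1$ we have subtracted the constant vector in \eqref{flux} from $F+A\D\ell_{z_0}$. This is allowed because that vector lies in $\Sigma_0$ and the weight does not depend on $x$.

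Since $B_{t/2}(z)\subset B_1\cap B_{2t}(z_0)$, we can define
\[
U(\zeta)=t^{-\beta}(u-\ell_{z_0})(z_0+t\zeta),\qquad\zeta\in B_{1/2}(e).
\]
It solves \eqref{PDE} in $B_{1/2}(e)$ with matrix $A(z_0+t\,\cdot)$ and data
\[
f_t=t^{2-\beta}f(z_0+t\,\cdot),\qquad G_t=t^{1-\beta}G(z_0+t\,\cdot).
\]
On this ball the weight, its reciprocal and its gradient are bounded by $C$. By \eqref{point} and \eqref{exps}, the following bounds hold there:
\begin{gather*}
\|U\|_{L^2}\le C,\qquad\|f_t\|_{L^p}\le Ct^{2-\beta-D/p}\le C,\\
\|G_t\|_{L^q}\le Ct^{1-\beta-D/q}\le C\ \text{ if }k=0,\qquad\|G_t\|_{C^{0,\alpha}}\le C\ \text{ if }k=1.
\end{gather*}
The last one uses $G(z_0)=0$ and $[G]_{C^{0,\alpha}(B_1)}\le C$. We absorb the weight in the coefficients and the data. Lemma \ref{Linterior} applies by \eqref{exps}, and gives $\|U\|_{C^{k,\alpha}(B_{1/4}(e))}\le C$. Scaling back,
\begin{equation}\label{away}
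[\D^ku]_{C^{0,\alpha}(B_{|y|/4}(z))}\le C,\qquad|\D^j(u-\ell_{z_0})(z)|\le C|y|^{\beta-j}\quad\text{for }0\le j\le k.
\end{equation}
In particular, $|u|+|\D^ku|\le C$ in $B_{1/2}\setminus\Sigma_0$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Let $z,z'\in B_{1/2}\setminus\Sigma_0$ with $|y'|\le|y|$. We claim that
\[
|\D^ku(z)-\D^ku(z')|\le C|z-z'|^\alpha.
\]
If $|z-z'|<|y|/4$, this is the first estimate in \eqref{away}. Otherwise $|y|$, $|y'|$ and $|x-x'|$ are all at most $4|z-z'|$, and \eqref{along} and the second estimate in \eqref{away} bound the left hand side by $C(|y|^\alpha+|x-x'|^\alpha+|y'|^\alpha)$.

Thus $\D^ku$ extends to a function $V$ with $\|V\|_{C^{0,\alpha}(B_{1/2})}\le C$, and $V(z_0)=\D^k\ell_{z_0}$ on $\Sigma_0\cap B_{1/2}$ by \eqref{away}. For $k=0$ this is the required estimate. Let $k=1$. Since $n\ge2$, almost every segment $[z,z']$ in $B_{1/2}$ misses $\Sigma_0$, and for these segments
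\[
u(z')-u(z)=\int_0^1V\big(z+\tau(z'-z)\big)\cdot(z'-z)\,d\tau.
\]
So $u$ has a Lipschitz extension to $B_{1/2}$, and by continuity the identity holds for all $z,z'\in B_{1/2}$. Hence $\D u=V$ and $\|u\|_{C^{1,\alpha}(B_{1/2})}\le C$. Moreover, \eqref{flux} becomes \eqref{BC} on $\Sigma_0\cap B_{1/2}$.

It remains to pass from $B_{1/2}$ to $B_1$. For $z_0\in\Sigma_0\cap B_1$, apply what we have proved to $u(z_0+(1-|z_0|)\,\cdot)$. This gives the regularity near $z_0$ and, if $k=1$, condition \eqref{BC} at $z_0$. Near the points of $B_1\setminus\Sigma_0$ the regularity follows from Lemma \ref{Linterior}.
\end{proof}

\end{document}
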